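\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{conjecturex}[thmx]{Conjecture}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\PD}{\mathrm{PD}}

\title{On exact fillings of real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

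\begin{document}

\begin{abstract}
We give a short proof of Zhou's theorem, conjectured by Eliashberg, that $(\RP^{2n-1},\xi_{\std})$ has no exact filling for $n\ge 3$. The argument is the same for every $n$ and also excludes symplectically aspherical fillings. The obstruction is a mod $2$ cup product on a compact space of holomorphic spheres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A contact manifold can bound a symplectic manifold in several senses, and it is a basic problem to tell them apart. A \emph{strong filling} of $(Y,\xi)$ is a compact symplectic manifold $(W,\omega)$ with boundary $Y$, such that near $Y$ the form $\omega$ has a primitive which restricts to a contact form for $\xi$ and whose Liouville vector field points outward. The filling is \emph{exact} if this primitive extends to a primitive on all of $W$. It is \emph{symplectically aspherical} if $\omega$ vanishes on $\pi_2(W)$. Stokes' theorem gives
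\[
\{\text{exactly fillable}\}\subset\{\text{aspherically fillable}\}\subset\{\text{strongly fillable}\}.
\]
In higher dimensions the natural test case is $(\RP^{2n-1},\xi_{\std})$, the contact link of $\C^n/\{\pm1\}$. The disk bundle of $\cO(-2)\to\CP^{n-1}$ is a strong filling for every $n$, and the disk cotangent bundle of $S^2$ is an exact filling for $n=2$.

\begin{conjecturex}[{Eliashberg, see \cite[\S 1]{Z1}}]\label{conj}
No exact filling of $(\RP^{2n-1},\xi_{\std})$ exists when $n\ge3$.
\end{conjecturex}

Zhou \cite{Z1} proved this with symplectic cohomology when $n$ is not a power of $2$. Ghiggini and Niederkr\"uger-Eid \cite{GN} proved it with holomorphic spheres when $n$ is odd. Both proofs need a Chern class of $\xi_{\std}$ to be non-zero. Zhou \cite{Z2} then treated the powers of $2$, where all these classes vanish. That proof combines orbifold symplectic cohomology, the secondary coproduct, the signature theorem and congruences modulo $64$ for Bernoulli numbers, and it has a separate index-theoretic argument for $n=4$. The purpose of this paper is to give one short proof for all $n$.

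\begin{thmx}\label{thm:main}
If $n\ge 3$, then $(\RP^{2n-1},\xi_{\std})$ has no symplectically aspherical filling. In particular, Conjecture \ref{conj} holds.
\end{thmx}

The analytic input is generic transversality for simple spheres and Gromov compactness, both in their textbook form \cite{MS}. We need no Floer theory, no gluing and no orientations of moduli spaces, and we assume no result of \cite{GN,Z1,Z2}.

\subsection{Outline of the proof}
Capping off a hypothetical filling gives a closed manifold $X$ containing a divisor $D=\CP^{n-1}$ with normal bundle $\cO(2)$. Let $P,Q\subset D$ be complementary linear subspaces and let $p\in D$ lie on neither. We consider spheres in the class of a line with $0\mapsto p$ and $\infty\mapsto Q$. They have a Gromov compactification $\Mbar$, and evaluation at $1$ gives $\ev\colon\Mbar\to X$. With $\Z/2$ coefficients, this map has two properties.
\begin{enumerate}
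\item $\ev^*\PD[P]\ne0$, because exactly one line passes through $p$ and meets $P$ and $Q$.
\item $\ev^*(\alpha\cup\beta\cup\PD[D])=0$ for all $\alpha,\beta$ of positive degree. The reason is that $\Mbar$ is a union of three pieces. On two of them $\ev$ is null-homotopic. On the third it deforms into $D$, where $\PD[D]$ vanishes mod $2$.
\end{enumerate}
Taking $P$ to be a line in (1), we find that the hyperplane class of $D$ extends to a class $\alpha$ on $X$. Then $\alpha\cup\alpha\cup\PD[D]=\PD[\CP^{n-3}]$, so (1) and (2) contradict each other for $P=\CP^{n-3}$.

\subsection{Relation to earlier work}
Studying a filling through spheres in a cap goes back to McDuff \cite{M1} and Eliashberg--Floer--McDuff \cite{M2}. The closest work is \cite{GN}, where the cap, the moduli space for $Q$ a hyperplane, and the description of its nodal curves all appear. For that $Q$, property (1) is the mod $2$ form of \cite[Lemma 3.2]{GN}. The homotopies behind (2) have precursors in \cite[Lemmas 3.4 and 3.5]{GN}. Those authors make $\Mbar$ a manifold by gluing and show that the class of a line is divisible by $2$ modulo torsion, which contradicts $c_1=n+2$ when $n$ is odd. We add two things: the use of smaller $Q$, which produces the class $\alpha$ without Chern classes, and the vanishing of the triple product.

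The covering argument for (2) is the classical one of Lusternik and Schnirelmann. A different, rational, bound on cup length is derived from Floer theory in \cite[\S 4]{Z2} and applied there to other links. Using \v{C}ech theory in place of gluing is an idea found in the work of Ionel and Parker \cite{IP}.

\subsection*{Organization of the paper}
The cap is described in \S\ref{s2} and the moduli space in \S\ref{s3}. Properties (1) and (2) and Theorem \ref{thm:main} are proved in \S\ref{s4}.

\section{Basics of the capped filling}\label{s2}

From now on $W$ is a hypothetical symplectically aspherical filling of $(\RP^{2n-1},\xi_{\std})$.

\subsection{The cap}
Let $D=\CP^{n-1}$ be the zero section of $\pi\colon\cO(2)\to\CP^{n-1}$. We identify $(\C^n\setminus\{0\})/\{\pm1\}$ biholomorphically with $\cO(2)\setminus D$, by sending $\pm w$ to the quadratic form $\zeta$ on $\C w$ with $\zeta(w)=1$. Thus $|\zeta|=|w|^{-2}$. After attaching a piece of the symplectization to $W$, we may assume that a collar of $\partial W$ is $\{R-\epsilon<|w|\le R\}/\{\pm1\}$ with the standard symplectic form. Let $C\subset\cO(2)$ be the disk bundle $\{|\zeta|\le R^{-2}\}$ and put
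\[
X=W\cup C.
\]
To extend the symplectic form over $C$, choose a function $f$ with $f',f''>0$, such that $f(t)=e^t$ for $t\le2\log R$ and $f(t)=c\log(1+e^{2t})+c'$ for $t\gg0$, where $c$ is large. Then $\frac i2\partial\bar\partial f(\log|w|^2)$ is K\"ahler away from $D$ and standard on the collar. Near $D$ it equals $2c\,\pi^*\omega_{\mathrm{FS}}+\frac{ic}2\partial\bar\partial\log(1+|\zeta|^2)$, so it extends as a K\"ahler form across $D$. Hence $X$ is a closed symplectic manifold.

Let $A\in H_2(X;\Z)$ be the class of a line in $D$. Since the normal bundle of $D$ is $\cO(2)$,
\begin{equation}\label{eqn:A}
A\cdot D=2,\qquad \langle c_1(X),A\rangle=n+2.
\end{equation}

\subsection{Holomorphic spheres in $X$}
Let $\cJ$ be the space of compatible almost complex structures on $X$ that equal the complex structure of $\cO(2)$ on $C$. The \emph{degree} of a sphere $u$ in $X$ is $\deg u=[u]\cdot D$.

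\begin{lemma}\label{lem:degree}
Let $J\in\cJ$ and let $u\colon\CP^1\to X$ be a non-constant $J$-holomorphic sphere.
\begin{enumerate}
\item If $u$ lies in $C$, then $\deg u$ is positive and even. If moreover $\deg u=2$, then $\pi\circ u$ parametrizes a line.
\item If $u$ does not lie in $D$, then $u^{-1}(D)$ is non-empty and consists of $\deg u$ points, counted with positive multiplicities.
\end{enumerate}
In particular $\deg u\ge1$. A sphere of degree $1$ is simple, leaves $C$, and meets $D$ exactly once, transversely.
\end{lemma}

\begin{proof}
If $u$ lies in $C$, then $\pi\circ u$ is holomorphic, and it is non-constant because the fibers of $C$ are disks. So $[u]$ is a positive multiple of $A$, which gives (1). For (2), note that $u$ has positive area and $X\setminus D$ deformation retracts onto $W$. By asphericity $u$ must meet $D$. Since $J$ is integrable near $D$, each local intersection number is the vanishing order of a holomorphic function.
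\end{proof}

\section{The moduli space of lines}\label{s3}

Fix a splitting $\C^n=\widehat P\oplus\widehat Q$ into non-zero subspaces, and non-zero vectors $a\in\widehat P$ and $b\in\widehat Q$. Let $P,Q\subset D$ be the projectivizations and let $p=[a+b]$. Then $P$, $Q$ and $\{p\}$ are pairwise disjoint. With $k=\dim_\C Q$ we have $\dim_\C P=n-2-k$, so the real codimension of $P$ in $X$ is
\[
m=2k+4.
\]

\subsection{Transversality}
For $J\in\cJ$, consider the following spaces of \emph{parametrized} $J$-holomorphic spheres:
\begin{align*}
\cM&=\{\,u \mid [u]=A,\ u(0)=p,\ u(\infty)\in Q\,\},\\
\cN&=\left\{(u_1,u_2)\ \middle|\
\begin{array}{l}
\deg u_1=\deg u_2=1,\quad [u_1]+[u_2]=A,\\
u_1(0)=p,\quad u_1(\infty)=u_2(0),\quad u_2(\infty)\in Q
\end{array}\right\}.
\end{align*}

\begin{proposition}\label{prop:regular}
All spheres occurring in $\cM$ and $\cN$ are simple. For generic $J\in\cJ$, both spaces are transversely cut out manifolds of dimension $m$.
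\end{proposition}

\begin{proof}
A multiple cover in $\cM$ would cover a sphere of degree $1$. Such a sphere meets $D$ only once, so it cannot meet both $p$ and $Q$. For the same reason, the two simple spheres of a pair in $\cN$ have different images.

If $u\in\cM$ lies in $C$, then by Lemma \ref{lem:degree} there is an exact sequence of holomorphic bundles
\[
0\to\cO(2)\to u^*TX\to\cO(2)\oplus\cO(1)^{n-2}\to0.
\]
Hence $H^1(\CP^1,u^*TX\otimes\cO(-2))=0$. This says that the linearized operator $D_u$ is onto even when restricted to sections vanishing at $0$ and $\infty$. So $\cM$ is transversely cut out at $u$ for every $J\in\cJ$.

Every other sphere $u$ under consideration is simple and enters the open set $X\setminus C$, where $J$ is unconstrained. It therefore has a non-empty open set $U$ of injective points mapped into $X\setminus C$. For a pair in $\cN$, we may also take $u(U)$ to miss the other sphere \cite[\S\S 2.4, 2.5]{MS}. The usual argument \cite[\S\S 3.2, 3.4, 6.2]{MS} now applies. Namely, let $Y$ range over $T_J\cJ$. The operator $(\xi,Y)\mapsto D_u\xi+\frac12Y\circ du\circ j$, or its analogue for a pair, is onto even if we require $\xi(0)=\xi(\infty)=0$. Indeed, its range is closed, and an element annihilating the range solves the adjoint equation on $\C^*$ and vanishes on $U$, so it is zero by unique continuation. Thus the constraints at $0$ and $\infty$ are transverse on the universal moduli space, and by the Sard--Smale theorem they are transverse for generic $J$.

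By \eqref{eqn:A}, the dimension of $\cM$ is $2n+2(n+2)-2n-(2n-2k)=m$. For $\cN$, the second sphere adds $2n$ and the matching condition subtracts $2n$.
\end{proof}

We fix such a generic $J$.

\subsection{The compactification}
Let $\Mbar$ be the space of genus zero stable $J$-holomorphic maps in class $A$ with three marked points $z_0,z_1,z_\infty$, such that $z_0$ maps to $p$ and $z_\infty$ maps into $Q$. By Gromov compactness \cite[\S\S 5.5, 5.6]{MS}, it is a compact metrizable space, and evaluation at $z_1$ is a continuous map
\[
\ev\colon\Mbar\to X.
\]
Putting $(z_0,z_1,z_\infty)=(0,1,\infty)$ identifies $\cM$ with the set of stable maps having one component. We call the component containing $z_1$ the \emph{main component}.

\begin{lemma}\label{lem:chain}
Every element of $\Mbar$ is a chain of spheres, with $z_0$ on the first and $z_\infty$ on the last. It has either one non-constant component, of degree $2$, or two, each of degree $1$. Only the main component can be constant.
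\end{lemma}

\begin{proof}
The degrees of the non-constant components are positive and add up to $2$. Consider the chain of components joining $z_0$ to $z_\infty$. Its image contains two different points of $D$, so by Lemma \ref{lem:degree} its total degree is at least $2$. Hence all components off this chain are constant. If there were any, one of them would have a single node, and stability would require two marked points on it. This is impossible, as only $z_1$ is available. Finally, a component of the chain other than the main one has just two special points, so it is not constant.
\end{proof}

We parametrize each component so that its special point towards $z_0$ is $0$ and its special point towards $z_\infty$ is $\infty$. On the main component we also put $z_1=1$. This makes the main component a well-defined map
\[
v\colon\CP^1\to X,\qquad\text{with}\quad \ev=v(1).
\]
The other components are defined up to the action of $\C^*$. Writing $\bullet$ for a constant main component and $v$ for a non-constant one, Lemma \ref{lem:chain} gives the following complete list of strata.
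\begin{equation}\label{eqn:strata}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\text{chain}&\text{each stratum}&\text{dimension}\\ \hline
(v)&\cM&m\\
(v,u_2),\ (u_1,v)&\cN/\C^*&m-2\\
(\bullet,u),\ (u,\bullet)&\cM/\C^*&m-2\\
(\bullet,u_1,u_2),\ (u_1,\bullet,u_2),\ (u_1,u_2,\bullet)&\cN/(\C^*)^2&m-4
\end{array}
\end{equation}
The strata are manifolds by Proposition \ref{prop:regular}, since reparametrization acts freely and properly on simple spheres.

We need only two facts about how the strata fit together. Both come from the definition of Gromov convergence \cite[\S 5.5]{MS}. Suppose that $\mathbf u^\nu\to\mathbf u$ in $\Mbar$.
\begin{enumerate}
\item[(G1)] For large $\nu$, the dual tree of $\mathbf u^\nu$ is obtained from that of $\mathbf u$ by contracting a possibly empty set of edges, compatibly with marked points and homology classes.
\item[(G2)] The main components $v^\nu$ converge to $v$, uniformly on compact sets avoiding the nodes of $v$.
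\end{enumerate}
In general (G2) holds after reparametrizations under which the special points converge. Here the special points are already fixed at $0,1,\infty$, so these reparametrizations tend to the identity.

\section{Non-existence of aspherical fillings}\label{s4}

In this section all coefficients are $\Z/2$, and $H^*$ denotes \v{C}ech cohomology. It satisfies homotopy invariance and excision, and it agrees with singular cohomology on manifolds. For a compact metrizable space $Z$ and a closed subset $B$, we use the following standard facts \cite[Chapter II]{B}.
\begin{enumerate}
\item[(C1)] There is an exact sequence $H^{j-1}(B)\to H^j_c(Z\setminus B)\to H^j(Z)\to H^j(B)$.
\item[(C2)] A class on $Z$ that vanishes on $B$ vanishes on an open neighborhood of $B$.
\item[(C3)] If open sets $V_1,\dots,V_r$ cover $Z$ and $x_i\in H^*(Z)$ vanishes on $V_i$, then $x_1\cup\dots\cup x_r=0$.
\end{enumerate}

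\subsection{Two properties of the evaluation map}

\begin{proposition}\label{prop:nonzero}
The class $\ev^*\PD[P]\in H^m(\Mbar)$ is non-zero.
\end{proposition}

\begin{proof}
We first show that $\ev^{-1}(P)$ is a single point. A stable map in $\ev^{-1}(P)$ meets $D$ in three different points: $p$, a point of $P$ and a point of $Q$. Its degree is $2$, so by Lemma \ref{lem:degree} its only non-constant component is a line in $D$. This is the main component, since otherwise $\ev$ would lie in $\{p\}\cup Q$. As $\C^n=\widehat P\oplus\widehat Q$, the only line through $p$ meeting $P$ and $Q$ is the one joining $[a]$ and $[b]$. Therefore $\ev^{-1}(P)=\{u_0\}$, where $u_0\in\cM$ is given by
\[
u_0(z)=[a+(1-z)b].
\]

Next we show that $\ev|_{\cM}$ is transverse to $P$ at $u_0$. A tangent vector to $\cM$ at $u_0$ is a holomorphic section $\xi$ of $u_0^*TX$ with $\xi(0)=0$ and $\xi(\infty)\in TQ$. Since $\dim\cM$ equals the codimension of $P$, it suffices to show that $\xi(1)\in TP$ forces $\xi=0$. The component of such a $\xi$ normal to $D$ is a section of $\cO(2)$ with three zeros, so $\xi$ is tangent to $D$. By the Euler sequence, $\xi$ is then represented by $x+zy$ with $x,y\in\C^n$, modulo $a+(1-z)b$. As $\xi(0)=0$, we may take $x=0$. The conditions at $\infty$ and $1$ now say that $y\in\widehat Q$ and $y\in\widehat P$. So $y=0$.

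It follows that $\ev$ pulls back the Thom class in $H^m(X,X\setminus P)$ to the generator of
\[
H^m(\Mbar,\Mbar\setminus\{u_0\})=H^m(\cM,\cM\setminus\{u_0\})=\Z/2.
\]
Since $\cM$ is an $m$-manifold, this generator has non-zero image in $H^m_c(\cM)$. Its further image in $H^m(\Mbar)$ is $\ev^*\PD[P]$. It remains to see that $H^m_c(\cM)\to H^m(\Mbar)$ is injective.

Let $B=\Mbar\setminus\cM$, and let $B'\subset B$ consist of the chains with three components. By (G1) and \eqref{eqn:strata}, both sets are closed, $B'$ is a manifold of dimension $m-4$, and $B\setminus B'$ is a manifold of dimension $m-2$. Applying (C1) to $(B,B')$ gives $H^{m-1}(B)=0$. Applying (C1) to $(\Mbar,B)$ then gives the injectivity.
\end{proof}

\begin{proposition}\label{prop:zero}
If $\alpha,\beta\in H^*(X)$ have positive degree, then $\ev^*(\alpha\cup\beta\cup\PD[D])=0$.
\end{proposition}

\begin{proof}
Let $V_0\subset\Mbar$ be the set where $z_0$ lies on the main component, and let $V_\infty$ be the set where $z_\infty$ does. Both are open by (G1). By \eqref{eqn:strata}, the closed set $K=\Mbar\setminus(V_0\cup V_\infty)$ is the stratum of chains $(u_1,\bullet,u_2)$.

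On $V_0$, the main component has no node on the real interval $[0,1]$. By (G2), the points $v(t)$ for $t\in[0,1]$ define a homotopy from the constant map $p$ to $\ev|_{V_0}$. So $\ev^*\alpha$ vanishes on $V_0$.

On $V_\infty$, the points $v(t)$ for $t\in[1,\infty]$ likewise define a homotopy from $\ev|_{V_\infty}$ to a map into $D$. The restriction of $\PD[D]$ to $D$ is the mod $2$ Euler class of $\cO(2)$, which is zero. So $\ev^*\PD[D]$ vanishes on $V_\infty$.

On $K$ we have $\ev=u_1(\infty)$, where $u_1$ is defined only up to $\C^*$. Fix a complex linear identification $T_pX/T_pD=\C$. Since $u_1$ has degree $1$, it is transverse to $D$ at $u_1(0)=p$, so $u_1'(0)$ has non-zero image in $\C$. Replacing $u_1(z)$ by $u_1(\lambda z)$ multiplies this image by $\lambda$. Hence there is a unique parametrization of $u_1$ for which the image is $1$, and it varies continuously over $K=\cN/(\C^*)^2$. With this parametrization, the points $u_1(t)$ for $t\in[0,\infty]$ define a homotopy from the constant map $p$ to $\ev|_K$. So $\ev^*\beta$ vanishes on $K$, and by (C2) it vanishes on an open neighborhood $V$ of $K$.

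The open sets $V_0$, $V$ and $V_\infty$ cover $\Mbar$, and (C3) finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $n\ge3$ and that $W$ exists. Choose a line $\ell\subset D$ and a complementary linear subspace $\Lambda\cong\CP^{n-3}$.

First take $(P,Q)=(\ell,\Lambda)$. Proposition \ref{prop:nonzero} shows that $\PD[\ell]\ne0$, so $[\ell]\ne0$ in $H_2(X;\Z/2)$. Hence some $\alpha\in H^2(X)$ satisfies $\langle\alpha,[\ell]\rangle=1$. Then $\alpha|_D$ is the hyperplane class, and $(\alpha\cup\alpha)|_D$ is Poincar\'e dual in $D$ to $\Lambda$. By the projection formula,
\begin{equation}\label{eqn:final}
\PD[\Lambda]=\alpha\cup\alpha\cup\PD[D]\in H^6(X).
\end{equation}

Now take $(P,Q)=(\Lambda,\ell)$ and pull back \eqref{eqn:final} by the corresponding evaluation map. The left side is non-zero by Proposition \ref{prop:nonzero}, and the right side is zero by Proposition \ref{prop:zero}. This is a contradiction. \qed

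\begin{remark}
The hypothesis $n\ge3$ is used only to make $\Lambda$ non-empty. Asphericity is used only in Lemma \ref{lem:degree}, to exclude spheres of degree $0$. For the strong filling $\cO(-2)$, a line can break into two fibers joined by a line in the zero section of $\cO(-2)$. When the middle sphere is the main component, none of the three homotopies in Proposition \ref{prop:zero} is available.
\end{remark}

\begin{remark}
For $n=4$, the argument of \cite[\S 6.2.3]{Z2} glues two copies of a simply connected filling along the diffeomorphism of $\RP^7$ induced by a reflection of $\R^8$, and it needs the result to be spin. We could not confirm that step. The two spin structures of $\RP^7$ correspond to the lifts $\pm e_1\cdots e_8\in\mathrm{Spin}(8)$ of $-1$, and a reflection interchanges them, whereas a simply connected filling has at most one spin structure. The proof above covers $n=4$ independently of this point.
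\end{remark}

\end{document}
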